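\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{mathptmx}
\theoremstyle{definition}
\newtheorem{Theorem}{\indent \sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\indent \sc Proposition}
\newtheorem{Corollary}[Theorem]{\indent \sc Corollary}
\newtheorem{Lemma}[Theorem]{\indent \sc Lemma}
\newtheorem{Remark}[Theorem]{\indent \sc Remark}
\newtheorem{Definition}[Theorem]{\indent \sc Definition}
\newtheorem{Conjecture}[Theorem]{\indent \sc Conjecture}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{On the Bogomolov--Positselski conjecture for three-dimensional henselian rings of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
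\maketitle

\begin{abstract}
Let $F$ be the fraction field of a three-dimensional henselian noetherian local domain of mixed characteristic $(0,p)$, and let $F_{\infty}$ be obtained from $F$ by adjoining all $p$-power roots of all its elements. We prove that $\cd_{p}(F_{\infty})\leq 1$. The same holds for function fields of curves over two-dimensional rings of this kind and for fraction fields of $p$-adic affinoid surfaces. As a consequence, the freeness conjectures of Bogomolov and Positselski hold for these fields at the prime $p$. We also bound $\cd_{p}(F_{\infty})$ in every dimension.
\end{abstract}

\section{Introduction}
Our purpose is to prove the freeness conjectures of Bogomolov and Positselski, at the prime $p$, for fields such as the fraction field of $\mathbb{Z}_{p}[[x,y]]$. We begin by recalling them.

Let $F$ be a field of characteristic zero and $p$ a prime number. Put
\begin{equation*}
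F_{\infty}:=F\bigl(x\in\bar{F}\ \big|\ x^{p^{n}}\in F\text{ for some }n\geq 0\bigr).
\end{equation*}
\begin{Conjecture}\label{BP}
(Bogomolov, Positselski) We have $\cd_{p}(F_{\infty})\leq 1$.
\end{Conjecture}
If $\mu_{p^{\infty}}\subset F$, then $F_{\infty}$ is the maximal abelian pro-$p$ extension of $F$. Conjecture \ref{BP} then predicts that the maximal pro-$p$ quotient and the Sylow $p$-subgroups of the absolute Galois group of $F$ have free commutator subgroups. Bogomolov \cite{Bo} made this prediction for fields containing an algebraically closed subfield (see also \cite[\S 1]{CGR}). Positselski \cite{Po} extended it to arbitrary fields, and the statement above implies the forms of the freeness conjecture given there. The difficulty is that the conjecture concerns every finite extension of $F_{\infty}$, while only the elements of $F$ are given roots.

For local and global fields, Conjecture \ref{BP} follows from class field theory. Colliot-Th\'{e}l\`{e}ne, Ojanguren and Parimala \cite{COP} proved that the maximal abelian extension of the fraction field of a two-dimensional excellent henselian local domain with algebraically closed residue field of characteristic zero has cohomological dimension at most one. See also Harbater \cite{Ha}. For finitely generated maximal pro-$p$ Galois groups, the freeness statement follows from the work of Quadrelli--Weigel \cite{QW} and Pstr\k{a}gowski \cite{Ps} (with $\sqrt{-1}\in F$ if $p=2$).

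Our argument has two halves, and the first takes place in characteristic zero. We call an algebraic extension $M/F$ \textit{divisibly radical} if the group
\begin{equation*}
R(M/F):=\{x\in M^{\times}\mid x^{n}\in F\text{ for some }n\geq 1\}
\end{equation*}
is divisible and generates $M$ over $F$. Let $B$ be a noetherian domain containing $\mathbb{Q}$, and suppose that $F$ is a finitely generated extension of $\Frac(B)$. A \textit{model} is an integral projective $B$-scheme whose function field is identified with $F$. We write $X^{L}$ for the normalization of a scheme $X$ in a field $L$. In \S\ref{Rad} we show the following.

\begin{Theorem}\label{IPur}
(Purity, Theorem \ref{Pur})
Let $M/F$ be divisibly radical and $L/M$ finite. Then $X^{L}\to X^{M}$ is finite \'{e}tale for all sufficiently large models $X$, and
\begin{equation*}
\varinjlim_{X}\HO^{n}(X^{L},\mu_{p})\xrightarrow{\sim}\HO^{n}(L,\mu_{p})
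\end{equation*}
for every $n$.
\end{Theorem}
That radicals remove tame ramification is the principle behind Abhyankar's lemma, and it is also the first step in \cite{COP}. Passing to the limit over all models, a standard device, lets us do without resolution of singularities.

The second half takes place along the special fiber.

\begin{Theorem}\label{IGV}
(Generic vanishing, Theorem \ref{GV})
Let $A\subset F$ be a subring which is henselian along $p$. Let $M/F$ be divisibly radical and $L/M$ finite. Fix an $F$-valued point of $P=\mathbb{P}^{r}_{A[1/p]}$, $r\geq 1$, all of whose coordinates are nonzero. If $P^{L}\to P^{M}$ is finite \'{e}tale, then the restriction map
\begin{equation*}
\HO^{r+1}(P^{L},\mu_{p})\to\HO^{r+1}(L,\mu_{p})
\end{equation*}
is zero.
\end{Theorem}
For $r=1$ this plays the part that Artin's theorem on Brauer groups of relative curves (\cite[\S 3]{Gr}) plays in \cite{COP}. The deep input is the theorem of Bhatt and Scholze \cite{BS} that the generic fiber of a perfectoid ring has $p$-cohomological dimension at most one. That theorem does not apply to the generic point, nor to non-affine models. To reach these we use a Mayer--Vietoris argument on the special fiber, in the spirit of field patching (cf.\ \cite{HHK}), together with the observation that normalizations in radical extensions are spanned by radicals (Lemma \ref{span}).

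Combining the two halves, we obtain our main result.

\begin{Theorem}\label{IMain}
(Theorem \ref{Main})
Let $A$ be a domain of characteristic zero which is henselian along $p$, such that $A[1/p]$ is noetherian of finite dimension $b$. Let $F$ be a finitely generated extension of $\Frac(A)$ of transcendence degree $e$. Then
\begin{equation*}
\cd_{p}(F_{\infty})\leq\max\{1,\ e,\ b+e-1\}.
\end{equation*}
\end{Theorem}

\begin{Corollary}\label{ICor}
(Corollary \ref{Cases})
Conjecture \ref{BP} holds for $F$ and $p$ in the following cases.
\begin{description}
\item[(i)] $F$ is the fraction field of a three-dimensional henselian noetherian local domain of mixed characteristic $(0,p)$.
\item[(ii)] $F$ is the function field of a curve over the fraction field of a two-dimensional henselian noetherian local domain of mixed characteristic $(0,p)$.
\item[(iii)] $F$ is the fraction field of a two-dimensional affinoid domain, or the function field of a curve over the fraction field of a one-dimensional affinoid domain, over a complete non-archimedean field of mixed characteristic $(0,p)$.
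\end{description}
\end{Corollary}
No condition is imposed on the singularities or on the residue field. We do not know an earlier proof for any of these three classes of fields. By Gabber--Orgogozo \cite{GO}, the fraction field of $\mathbb{Z}_{p}[[x,y]]$ has $p$-cohomological dimension $4$, and imperfect residue fields give fields in (i) of arbitrarily large $p$-cohomological dimension. In \S\ref{App} we deduce the freeness of the Galois groups in question and a splitting theorem for Brauer classes and torsors.

We do not prove Conjecture \ref{BP} in general. For the fields above, our method says nothing at primes other than the residue characteristic. Moreover, the next case of (i), in dimension four, already implies the conjecture for $\mathbb{C}(s,t)$ (Remark \ref{next}).

\subsection*{Notations}
All cohomology is \'{e}tale cohomology, and we write $\HO^{n}(S,-)$ for the cohomology of the spectrum of a ring $S$. For a ring $T$, we denote by $T^{h}$ its henselization along $pT$ and by $\widehat{T}$ its $p$-adic completion. Given a field $L$ and a morphism $\spec(L)\to X$, we denote by $X^{L}$ the normalization of $X$ in $\spec(L)$; over an affine open subset $\spec(C)$ of $X$ meeting the image, it is the spectrum of the integral closure of $C$ in $L$. For an $X$-scheme $U$ we put $U_{L}=U\times_{X}\spec(L)$. The \textit{Kummer class} of a unit of a $\mathbb{Q}$-algebra $S$ is its image in $\HO^{1}(S,\mu_{p})$.

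\section{Radical extensions}\label{Rad}
In this section $F$ is a field of characteristic zero.

\subsection{The group $R(M/F)$}

\begin{Lemma}\label{exist}
Let $N$ be the fixed field of a Sylow $p$-subgroup of $\Gal(\bar{F}/F_{\infty})$, and let $M\subset N$ be the subfield generated over $F$ by $R(N/F)$. Then $M/F$ is divisibly radical.
\end{Lemma}
\begin{proof}
We have $R(M/F)=R(N/F)$. Let $y$ be an element of this group. For a prime $\ell\neq p$, the polynomial $X^{\ell}-y$ is either irreducible over $N$ or has a root in $N$. All finite extensions of $N$ have $p$-power degree, so it has a root, and this root lies in $R(N/F)$.

For the prime $p$, choose $m$ prime to $p$ and $k\geq 0$ with $y^{mp^{k}}\in F$. The $p$-th roots of $y^{m}$ lie in $F_{\infty}$, hence in $R(N/F)$. Writing $1=am+cp$, we see that $y=(y^{m})^{a}(y^{c})^{p}$ is a $p$-th power in $R(N/F)$.
\end{proof}

\begin{Lemma}\label{span}
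Let $M/F$ be generated by $R=R(M/F)$, and let $C\subset F$ be a $\mathbb{Q}$-subalgebra. Then every element of $M$ which is integral over $C$ is a sum of elements of $R$ which are integral over $C$.
\end{Lemma}
\begin{proof}
Let $x\in M$ be integral over $C$. Choose a subgroup $F^{\times}\subset R'\subset R$ such that $\Delta=R'/F^{\times}$ is finite and $x\in F(R')$. For $\delta\in\Delta$, let $F_{\delta}\subset M$ be the $F$-line spanned by the coset $\delta$. The multiplication of $M$ makes the external direct sum
\begin{equation*}
\mathcal{A}=\bigoplus_{\delta\in\Delta}F_{\delta}
\end{equation*}
a $\Delta$-graded $F$-algebra. It is a tensor product of algebras $F[X]/(X^{n}-a)$ with $a\neq 0$, so it is \'{e}tale over $F$. Its quotient $F(R')$ is therefore a direct factor, and $x$ lifts to an element $\sum x_{\delta}$ of $\mathcal{A}$ which is integral over $C$.

A character $\chi:\Delta\to\bar{\mathbb{Q}}^{\times}$ defines an automorphism of the $C$-algebra $\mathcal{A}\otimes_{\mathbb{Q}}\bar{\mathbb{Q}}$, which sends $\sum x_{\delta}$ to $\sum\chi(\delta)x_{\delta}$. All these elements are thus integral over $C$, and so are their $\bar{\mathbb{Q}}$-linear combinations. By orthogonality of characters, each $x_{\delta}$ is integral over $C$. The images in $M$ of the nonzero $x_{\delta}$ lie in $R$ and add up to $x$.
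\end{proof}

\begin{Lemma}\label{val}
Let $M/F$ be divisibly radical and $L/M$ finite. Let $V$ be a valuation ring of $F$ containing $\mathbb{Q}$, let $U$ be an \'{e}tale $V$-scheme of finite presentation, and let $\beta\in\HO^{n}(U_{L},\mu_{p})$ with $n>0$. Then there is an \'{e}tale surjection $U'\to U$ of finite presentation such that
\begin{itemize}
\item[(a)] $\beta$ vanishes on $U'_{L}$;
\item[(b)] $U'_{L}$ is isomorphic over $U'_{M}$ to the disjoint union of $[L:M]$ copies of $U'_{M}$.
\end{itemize}
\end{Lemma}
\begin{proof}
The strict henselization of $U$ at a geometric point is a strict henselization of a localization $V_{\mathfrak{q}}$. It is a valuation ring with the same value group $\Gamma$ as $V_{\mathfrak{q}}$ (\cite[Tag 0ASK]{St}). Let $F'$ be its fraction field.

The ring $M\otimes_{F}F'$ is reduced and zero-dimensional. Each of its residue fields is an algebraic extension of $F'$, hence a henselian valued field whose residue field is algebraically closed of characteristic zero. Its value group lies in $\Gamma\otimes\mathbb{Q}$ and contains the image of $R(M/F)$, which is a divisible group containing $\Gamma$. So the value group is divisible. A henselian field of residue characteristic zero is defectless, and hence such a field is algebraically closed.

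Thus all local rings of $M\otimes_{F}F'$ are algebraically closed fields. Its spectrum is a profinite space, so every \'{e}tale covering of it has a section. It follows that $L\otimes_{F}F'$ is a product of $[L:M]$ copies of $M\otimes_{F}F'$, and that it has no cohomology in positive degrees. By passage to the limit, (a) and (b) hold on some affine \'{e}tale neighborhood of the geometric point. Finitely many such neighborhoods cover $U$, and we take their disjoint union for $U'$.
\end{proof}

\subsection{Models}
Let $B$ be a noetherian domain containing $\mathbb{Q}$, and assume that $F$ is a finitely generated extension of $\Frac(B)$. The models of $F$ over $B$ form a directed set under domination. Let $\mathcal{V}$ be the Zariski--Riemann space of valuation rings of $F$ containing $B$. We recall from \cite[Chapter VI, \S 17]{ZS} that $\mathcal{V}$ is quasi-compact, that the center map $\mathcal{V}\to X$ is continuous and surjective for every model $X$, and that each $V\in\mathcal{V}$ is the union of the local rings of the models at the centers of $V$.

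We fix a divisibly radical extension $M/F$ and a finite extension $L/M$.

\begin{Lemma}\label{compact}
Let $X$ be a model, $U\to X$ an \'{e}tale morphism of finite type, and $\beta\in\HO^{n}(U_{L},\mu_{p})$ with $n>0$. Then there are a model $X'$ dominating $X$ and an \'{e}tale surjection $U'\to U\times_{X}X'$ of finite type satisfying (a) and (b) of Lemma \ref{val}.
\end{Lemma}
\begin{proof}
For $V\in\mathcal{V}$, apply Lemma \ref{val} to $U\times_{X}\spec(V)$. The scheme $\spec(V)$ is the limit of the affine open neighborhoods of the centers of $V$ on the models dominating $X$. Hence the resulting \'{e}tale surjection descends to an \'{e}tale surjection onto $U\times_{X}O_{V}$ for one such neighborhood $O_{V}$, lying in a model $X_{V}$. Conditions (a) and (b) involve only the generic fiber, so they still hold.

Finitely many of the preimages of the $O_{V}$ cover $\mathcal{V}$. Let $X'$ dominate the corresponding models $X_{V}$. As $\mathcal{V}\to X'$ is surjective, the preimages of these $O_{V}$ cover $X'$. We take for $U'$ the disjoint union of the pull-backs of the corresponding \'{e}tale surjections.
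\end{proof}

\begin{Theorem}\label{Pur}
In the situation above, the following hold.
\begin{itemize}
\item[(1)] There is a model $X_{0}$ such that $X^{L}\to X^{M}$ is finite \'{e}tale for every model $X$ dominating $X_{0}$.
\item[(2)] For every $n$, the map $\varinjlim_{X}\HO^{n}(X^{L},\mu_{p})\to\HO^{n}(L,\mu_{p})$ is an isomorphism.
\end{itemize}
\end{Theorem}
\begin{proof}
(1) Apply Lemma \ref{compact} to any model, with $U$ the model itself and $\beta=0$. We obtain a model $X_{0}$ having an \'{e}tale covering which satisfies (b). By pull-back, every $X$ dominating $X_{0}$ has such a covering $U'\to X$. Normalization commutes with \'{e}tale base change (\cite[Tag 03GV]{St}), so $X^{L}\times_{X}U'$ is a disjoint union of $[L:M]$ copies of $X^{M}\times_{X}U'$. The assertion follows by descent.

(2) Let $j_{X}:\spec(L)\to X$ be the natural morphism. Since $X^{L}$ is normal, the direct image of $\mu_{p}$ under $\spec(L)\to X^{L}$ is $\mu_{p}$. Since $X^{L}\to X$ is integral, we get
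\begin{equation*}
\HO^{n}(X,j_{X*}\mu_{p})=\HO^{n}(X^{L},\mu_{p}).
\end{equation*}
The Leray spectral sequences
\begin{equation*}
E_{2}^{a,c}(X)=\HO^{a}(X,R^{c}j_{X*}\mu_{p})\Rightarrow\HO^{a+c}(L,\mu_{p})
\end{equation*}
form a direct system. So it is enough to prove that $\varinjlim_{X}E_{2}^{a,c}(X)=0$ for $c>0$.

Let $\xi\in E_{2}^{a,c}(X)$ with $c>0$. The sheaf $R^{c}j_{X*}\mu_{p}$ is the filtered union of its subsheaves generated by the section attached to a class $\beta\in\HO^{c}(U_{L},\mu_{p})$, where $U\to X$ is \'{e}tale of finite type. (Finitely many such sections can be merged into one by taking a disjoint union.) Hence $\xi$ comes from $\HO^{a}(X,\mathcal{G})$ for one such subsheaf $\mathcal{G}$. Let $\pi:X'\to X$ be given by Lemma \ref{compact} for $(U,\beta)$. By (a), the natural map
\begin{equation*}
\pi^{*}\mathcal{G}\to R^{c}j_{X'*}\mu_{p}
\end{equation*}
is zero. The image of $\xi$ in $E_{2}^{a,c}(X')$ factors through this map, so it vanishes.
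\end{proof}

Next we show that the models can be chosen finite over a projective space of small dimension. Put $b=\dim B$, assumed finite, and let $e$ be the transcendence degree of $F$ over $\Frac(B)$.

\begin{Proposition}\label{finite}
Assume that $e=0$, or that $e=1$ and $b\leq 1$. Put $r=\max\{1,b+e-1\}$. Then every model $X$ is dominated by a model $X'$ having a finite $B$-morphism $X'\to\mathbb{P}^{r}_{B}$ whose image lies in no coordinate hyperplane.
\end{Proposition}
\begin{proof}
By the dimension inequality, $\dim X\leq b+e$. Fix a very ample sheaf $\mathcal{O}(1)$ on $X$. We use repeatedly that, given finitely many points of $X$, some section of some power of $\mathcal{O}(1)$ vanishes at none of them.

Given nonzero sections $s_{0},\dots,s_{r}$ of a positive power of $\mathcal{O}(1)$, let $X'\subset X\times_{B}\mathbb{P}^{r}_{B}$ be the closure of the graph of $(s_{0}:\dots:s_{r})$. This is a model dominating $X$, and it is proper over $\mathbb{P}^{r}_{B}$. Its fiber over a geometric point $(\lambda_{0}:\dots:\lambda_{r})\in\mathbb{P}^{r}_{B}(\Omega)$ is a closed subscheme of $X_{\Omega}=X\otimes_{B}\Omega$ on which
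\begin{equation}\label{prop}
\lambda_{i}s_{j}=\lambda_{j}s_{i}\qquad\text{for all }i,j.
\end{equation}
So we have to choose the $s_{i}$ in such a way that (\ref{prop}) never holds on an integral closed curve $C\subset X_{\Omega}$.

Suppose that $e=0$. Let $Z\subset X$ be the closed set of points which are not isolated in their fiber over $B$. It does not contain the generic point, so $\dim Z\leq b-1\leq r$. Choose $s_{0},\dots,s_{r}$ successively, so that $s_{i}$ vanishes neither at the generic point of $X$ nor at any generic point of $Z\cap V(s_{0},\dots,s_{i-1})$. After replacing them by powers, they have the same degree, and they have no common zero on $Z$. A curve $C$ as above lies over $Z$. If (\ref{prop}) holds on $C$ and $\lambda_{i}\neq 0$, then $s_{i}$ has no zero on $C$. This contradicts the ampleness of $\mathcal{O}(1)$.

Suppose that $e=1$ and $b\leq 1$, so that $r=1$. Then $\dim X\leq 2$ and all fibers of $X$ over $B$ have dimension at most one. By \cite[Theorem 5.1]{GLL}, some power of $\mathcal{O}(1)$ has a section $s$ whose zero set contains no positive-dimensional component of any fiber. In particular $s\neq 0$ and $\dim V(s)\leq 1$. Choose a section $u$ of a power of $\mathcal{O}(1)$ which vanishes at no generic point of $V(s)$. After replacing $s$, $u$ and $\mathcal{O}(1)$ by powers, we may assume that $s$ and $u$ are sections of $\mathcal{O}(1)$. The set $\Sigma=V(s,u)$ consists of finitely many closed points.

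Only finitely many fibers meet $\Sigma$. Let $m\geq 1$ bound the order of vanishing of $s$ at all points of the normalizations of the one-dimensional geometric components of these fibers. Choose $n>m$ so large that $\mathcal{O}(n-1)$ has a section $w$ with no zero on $\Sigma$, and put
\begin{equation*}
s_{0}=s^{n},\qquad s_{1}=u^{n}+sw.
\end{equation*}
Let $C\subset X_{\Omega}$ be an integral closed curve. It is a component of $X_{\Omega}$, so $s$ is not identically zero on $C$. By ampleness, $s$ has a zero $z$ on the normalization of $C$. If $z$ does not lie over $\Sigma$, then $\ord_{z}(s_{1})=0$. If $z$ lies over $\Sigma$, then $\ord_{z}(u^{n})\geq n>\ord_{z}(sw)$, and so $\ord_{z}(s_{1})=\ord_{z}(s)$. In both cases
\begin{equation*}
\ord_{z}(s_{1})<\ord_{z}(s_{0})<\infty.
\end{equation*}
Hence $s_{0}$ and $s_{1}$ are linearly independent on $C$, which excludes (\ref{prop}). Taking $C$ in the geometric generic fiber, we also see that $s_{1}\neq 0$.
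\end{proof}

\section{Henselian rings generated by roots}

\subsection{Review on henselian pairs and perfectoid rings}
We collect the published results on which this section rests. Perfectoid rings are understood in the integral sense of \cite[Definition 3.5]{BMS}; they are $p$-adically complete.

\begin{Theorem}\label{Gab}
(Gabber \cite[Theorem 1 and Corollary 1]{Ga})
Let $A$ be a ring which is henselian along $p$, and $Y$ a proper $A$-scheme, for example $\spec(A)$ itself. Let $i:Y_{0}\to Y$ be the closed subscheme defined by $p$. Then
\begin{equation*}
\HO^{n}(Y,\mathcal{G})\xrightarrow{\sim}\HO^{n}(Y_{0},i^{*}\mathcal{G})
\end{equation*}
for every torsion sheaf $\mathcal{G}$ on $Y$ and every $n$.
\end{Theorem}
The same then holds for bounded below complexes with torsion cohomology sheaves.

\begin{Theorem}\label{arc}
(Fujiwara--Gabber, Bhatt--Mathew \cite[Theorem 6.11 and Corollary 6.17]{BM})
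Let $T\to T'$ be a ring homomorphism of one of the following two kinds.
\begin{itemize}
\item[(1)] $T$ is henselian along $p$ and $T'=\widehat{T}$.
\item[(2)] $T\to T'$ is a surjection of $p$-adically complete rings, and every homomorphism from $T$ to the valuation ring of a complete algebraically closed non-archimedean field of mixed characteristic $(0,p)$ factors through $T'$.
\end{itemize}
Then $\HO^{n}(T[1/p],\mathcal{G})\to\HO^{n}(T'[1/p],\mathcal{G})$ is an isomorphism for every torsion sheaf $\mathcal{G}$ on $\spec(T[1/p])$ and every $n$.
\end{Theorem}
Case (2) is $\mathrm{arc}_{p}$-descent for a closed immersion, whose \v{C}ech nerve is constant.

\begin{Theorem}\label{perf}
(Bhatt--Scholze, Scholze)
\begin{itemize}
\item[(1)] Let $T$ be a $p$-adically complete quotient of a perfectoid ring. There is an initial perfectoid $T$-algebra $T_{\mathrm{perfd}}$, and $T\to T_{\mathrm{perfd}}$ is surjective (\cite[Corollary 7.3 and Theorem 7.4]{BS}).
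\item[(2)] Let $T$ be a perfectoid ring containing a compatible system of $p$-power roots of $p$. Every finite \'{e}tale $T[1/p]$-algebra is of the form $S_{1}[1/p]$ for a perfectoid $T$-algebra $S_{1}$ (almost purity; \cite[Theorem 7.9]{Sc}, with \cite[Lemmas 3.20 and 3.21]{BMS}).
\item[(3)] Let $T$ be a perfectoid ring. Then $\HO^{n}(T[1/p],\mathcal{G})=0$ for $n\geq 2$ and every sheaf $\mathcal{G}$ of $\mathbb{F}_{p}$-modules (\cite[Theorem 11.1]{BS}), and $\operatorname{Pic}(T[1/p])$ is uniquely $p$-divisible (\cite[Corollary 9.7]{BS}).
\end{itemize}
\end{Theorem}

\subsection{Rigidity}
\begin{Definition}
A $p$-torsion-free ring $T$ is \textit{generated by roots} if $p$ has a compatible system of $p$-power roots in $T$, and $T$ is generated as a ring by elements having such systems of roots in $T$.
\end{Definition}

The second part of the next proposition says that $\mu_{p}$-torsors on the henselization can be described by functions which exist before henselizing.

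\begin{Proposition}\label{Rig}
Let $T$ be generated by roots, and let $S$ be a finite \'{e}tale $T[1/p]$-algebra. Put $S^{h}=S\otimes_{T}T^{h}$.
\begin{itemize}
\item[(1)] We have $\HO^{n}(S^{h},\mu_{p})=0$ for $n\geq 2$.
\item[(2)] Every element of $\HO^{1}(S^{h},\mu_{p})$ is the Kummer class of an element $f\in S$ which is invertible in $S^{h}$.
\end{itemize}
\end{Proposition}
\begin{proof}
By hypothesis, $T$ is a quotient of a ring
\begin{equation*}
\mathbb{Z}[p^{1/p^{\infty}}][X_{\alpha}^{1/p^{\infty}}\mid\alpha\in\Lambda]
\end{equation*}
for some set $\Lambda$. The $p$-adic completion of this ring is perfectoid and surjects onto $\widehat{T}$. Put
\begin{equation*}
T^{\natural}=(\widehat{T})_{\mathrm{perfd}},\qquad S^{\natural}=S\otimes_{T}T^{\natural}.
\end{equation*}
By Theorem \ref{perf} (1), the map $\widehat{T}\to T^{\natural}$ is surjective. The valuation rings in Theorem \ref{arc} (2) are perfectoid, so this map satisfies the condition stated there. Applying Theorem \ref{arc} to $T^{h}\to\widehat{T}\to T^{\natural}$, and to direct images under the finite morphism $\spec(S^{h})\to\spec(T^{h}[1/p])$, we obtain
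\begin{equation}\label{comp}
\HO^{n}(S^{h},\mathcal{G})\xrightarrow{\sim}\HO^{n}(S^{\natural},\mathcal{G})
\end{equation}
for every torsion sheaf $\mathcal{G}$ on $\spec(S^{h})$. By Theorem \ref{perf} (2), we have $S^{\natural}=S_{1}[1/p]$ for a perfectoid $T^{\natural}$-algebra $S_{1}$. Assertion (1) now follows from Theorem \ref{perf} (3).

Let $\gamma\in\HO^{1}(S^{h},\mu_{p})$. The Picard group of $S^{\natural}$ has no $p$-torsion, so the image of $\gamma$ under (\ref{comp}) is the Kummer class of a unit $u$ of $S^{\natural}$. Let $\bar{S}_{1}$ be the image of $S_{1}$ in $S^{\natural}$. Write
\begin{equation*}
u=\sum_{i}a_{i}y_{i}\qquad\text{with }a_{i}\in T^{\natural}[1/p],\ y_{i}\in S,
\end{equation*}
and choose $k$ such that $p^{k}y_{i}u^{-1}\in p^{3}\bar{S}_{1}$ for all $i$. Since $T\to T^{\natural}/p^{m}$ is surjective for every $m$, we can write $a_{i}=a_{i}'+p^{k}c_{i}$, where $a_{i}'$ comes from $T[1/p]$ and $c_{i}$ comes from $T^{\natural}$. Put $f=\sum a_{i}'y_{i}\in S$. Then
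\begin{equation*}
fu^{-1}\in 1+p^{3}\bar{S}_{1}
\end{equation*}
in $S^{\natural}$. As $S_{1}$ is $p$-adically complete, $fu^{-1}$ is the $p$-th power of a unit. So $f$ is a unit of $S^{\natural}$ with the same Kummer class as $u$.

Apply (\ref{comp}) with $n=0$ to the direct image of $\mathbb{Z}/p$ from the closed subscheme $V(f)$. This gives
\begin{equation*}
\HO^{0}(S^{h}/fS^{h},\mathbb{Z}/p)=\HO^{0}(S^{\natural}/fS^{\natural},\mathbb{Z}/p)=0.
\end{equation*}
Hence $S^{h}/fS^{h}=0$, that is, $f$ is invertible in $S^{h}$. Its Kummer class is $\gamma$, because (\ref{comp}) is injective.
\end{proof}

\subsection{Generic vanishing}

\begin{Theorem}\label{GV}
Let $F$ be a field of characteristic zero and $A\subset F$ a subring which is henselian along $p$. Let $M/F$ be divisibly radical and $L/M$ finite. Let $r\geq 1$, put $P=\mathbb{P}^{r}_{A[1/p]}$, and fix an $A$-morphism $\spec(F)\to P$ whose image lies in no coordinate hyperplane. Assume that $P^{L}\to P^{M}$ is finite \'{e}tale. Then the map
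\begin{equation*}
\HO^{r+1}(P^{L},\mu_{p})\to\HO^{r+1}(L,\mu_{p})
\end{equation*}
is zero.
\end{Theorem}
\begin{proof}
Put $\mathcal{P}=\mathbb{P}^{r}_{A}$, with homogeneous coordinates $x_{0},\dots,x_{r}$, and let $i:\mathcal{P}_{0}\to\mathcal{P}$ be the closed subscheme defined by $p$. Put $J=\{0,\dots,r\}$. For a nonempty subset $I\subset J$, let $\spec(A_{I})\subset\mathcal{P}$ be the open set where the $x_{k}$ with $k\in I$ do not vanish. The given point defines compatible homomorphisms $A_{I}\to F$.

\textit{Step 1. A spectral sequence.} Let $g:Z\to\mathcal{P}$ be an affine morphism from a $\mathbb{Q}$-scheme. Put $\mathcal{K}=Rg_{*}\mu_{p}$ and $Z_{I}^{h}=Z\times_{\mathcal{P}}\spec(A_{I}^{h})$. Theorem \ref{Gab}, applied to $\mathcal{P}$ and to $\spec(A_{I}^{h})$, gives
\begin{align*}
\HO^{n}(Z,\mu_{p})&=\HO^{n}(\mathcal{P},\mathcal{K})=\HO^{n}(\mathcal{P}_{0},i^{*}\mathcal{K}),\\
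\HO^{n}(Z_{I}^{h},\mu_{p})&=\HO^{n}(A_{I}^{h},\mathcal{K})=\HO^{n}(A_{I}/p,i^{*}\mathcal{K}).
\end{align*}
In the second line we also used that $A_{I}^{h}$ is a filtered colimit of \'{e}tale $A_{I}$-algebras. The alternating \v{C}ech spectral sequence of the standard open covering of $\mathcal{P}_{0}$ therefore takes the form
\begin{equation}\label{MV}
E_{1}^{a,c}(Z)=\bigoplus_{\#I=a+1}\HO^{c}(Z_{I}^{h},\mu_{p})\Rightarrow\HO^{a+c}(Z,\mu_{p}).
\end{equation}
It is functorial in $Z$, and $d_{1}$ is the alternating sum of the restriction maps. Since $E_{1}^{a,c}=0$ for $a>r$, there is an edge map
\begin{equation*}
\delta_{Z}:E_{1}^{r,1}(Z)=\HO^{1}(Z_{J}^{h},\mu_{p})\to\HO^{r+1}(Z,\mu_{p}),
\end{equation*}
which kills the image of $d_{1}$.

\textit{Step 2. The case $Z=P^{L}$.} Let $R=R(M/F)$, and let $T_{I}\subset M$ be the subring generated by the elements of $R$ which are integral over $A_{I}$. It contains the image of $A_{I}$ and is integral over it. As $R$ is divisible, each of these generators, including $p$, has a compatible system of $p$-power roots in $R$. These roots are again integral over $A_{I}$. So $T_{I}$ is generated by roots.

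If an element of $R$ is integral over $A_{I}[1/p]$, then its product with a large power of $p$ lies in $T_{I}$. By Lemma \ref{span}, it follows that $T_{I}[1/p]$ is the integral closure of $A_{I}[1/p]$ in $M$. Let $S_{I}$ be the integral closure of $A_{I}[1/p]$ in $L$. By assumption it is finite \'{e}tale over $T_{I}[1/p]$. Henselization commutes with integral base change (\cite[Tag 0DYE]{St}), so
\begin{equation*}
(P^{L})_{I}^{h}=\spec(S_{I}\otimes_{A_{I}}A_{I}^{h})=\spec(S_{I}\otimes_{T_{I}}T_{I}^{h}).
\end{equation*}
By Proposition \ref{Rig} (1), we have $E_{1}^{a,c}(P^{L})=0$ for $c\geq 2$. The only term of total degree $r+1$ which can be nonzero is thus $E_{1}^{r,1}$, and $\delta_{P^{L}}$ is surjective.

\textit{Step 3. Restriction to $\eta=\spec(L)$.} Let $\alpha\in\HO^{r+1}(P^{L},\mu_{p})$, and write $\alpha=\delta_{P^{L}}(\gamma)$. We may assume that $\gamma\neq 0$. By Proposition \ref{Rig} (2), $\gamma$ is the Kummer class of an element $f\in S_{J}$. Then $f\neq 0$, so $f\in L^{\times}$.

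Put $I=\{1,\dots,r\}$, which is nonempty because $r\geq 1$. The function $f$ is a unit on $\eta_{I}^{h}$, and its Kummer class there restricts to $\gamma|_{\eta_{J}^{h}}$. So $\gamma|_{\eta_{J}^{h}}$ lies in the image of $d_{1}:E_{1}^{r-1,1}(\eta)\to E_{1}^{r,1}(\eta)$. By the functoriality of (\ref{MV}),
\begin{equation*}
\alpha|_{\eta}=\delta_{\eta}\bigl(\gamma|_{\eta_{J}^{h}}\bigr)=0.\qedhere
\end{equation*}
\end{proof}

\section{Applications}\label{App}

\begin{Theorem}\label{Main}
Let $A$ be a domain of characteristic zero which is henselian along $p$, such that $B=A[1/p]$ is noetherian of finite dimension $b$. Let $F$ be a finitely generated extension of $\Frac(A)$ of transcendence degree $e$. Then
\begin{equation*}
\cd_{p}(F_{\infty})\leq\max\{1,\ e,\ b+e-1\}.
\end{equation*}
In particular, Conjecture \ref{BP} holds for $F$ and $p$ if $b+e\leq 2$ and $e\leq 1$.
\end{Theorem}
\begin{proof}
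Note that $B$ contains $\mathbb{Q}$, since every integer prime to $p$ is a unit modulo $p$ and hence a unit of $A$.

Assume first that $e=0$, or that $e=1$ and $b\leq 1$. The asserted bound is then $r=\max\{1,b+e-1\}$. Let $N$ and $M$ be as in Lemma \ref{exist}. The absolute Galois group of $N$ is a Sylow $p$-subgroup of that of $F_{\infty}$, and $\mu_{p}\subset N$. By \cite[I, \S 3.3 and \S 4.1]{Se}, it suffices to prove that $\HO^{r+1}(N,\mu_{p})=0$. Since $N$ is a union of finite extensions of $M$, it is enough to show that
\begin{equation*}
\HO^{r+1}(L,\mu_{p})=0
\end{equation*}
for every finite extension $L/M$.

Let $\alpha$ be an element of this group. By Theorem \ref{Pur}, for every sufficiently large model $X$ of $F$ over $B$, the morphism $X^{L}\to X^{M}$ is finite \'{e}tale and $\alpha$ comes from $\HO^{r+1}(X^{L},\mu_{p})$. By Proposition \ref{finite}, we can choose such a model with a finite morphism to $P=\mathbb{P}^{r}_{B}$ whose image lies in no coordinate hyperplane. Then $X^{M}=P^{M}$ and $X^{L}=P^{L}$, and Theorem \ref{GV} shows that $\alpha=0$.

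The remaining cases follow because an extension of transcendence degree $d$ raises $\cd_{p}$ by at most $d$ (\cite[II, \S 4.2]{Se}). If $b\geq 2$, put $K=\Frac(A)$. Then $F_{\infty}$ has transcendence degree $e$ over $K_{\infty}$, and
\begin{equation*}
\cd_{p}(F_{\infty})\leq\cd_{p}(K_{\infty})+e\leq b-1+e.
\end{equation*}
If $b\leq 1$ and $e\geq 2$, let $K\subset F$ be generated over $\Frac(A)$ by one transcendental element. Then $\cd_{p}(F_{\infty})\leq\cd_{p}(K_{\infty})+e-1\leq e$.
\end{proof}

\begin{Corollary}\label{Cases}
Conjecture \ref{BP} holds for $F$ and $p$ in the cases (i), (ii) and (iii) of Corollary \ref{ICor}.
\end{Corollary}
\begin{proof}
A henselian local ring $A$ with residue characteristic $p$ is henselian along $p$, and $\dim A[1/p]\leq\dim A-1$ when $A$ is noetherian. So in (i) we have $b\leq 2$ and $e=0$, and in (ii) we have $b\leq 1$ and $e=1$.

For (iii), let $K$ be the ground field. By Noether normalization, a $d$-dimensional affinoid domain is a finite extension of the Tate algebra $K\langle x_{1},\dots,x_{d}\rangle$. We take $A=\mathcal{O}_{K}\langle x_{1},\dots,x_{d}\rangle$, which is $p$-adically complete. Then $A[1/p]$ is noetherian of dimension $d$, and $(b,e)$ equals $(2,0)$ or $(1,1)$.
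\end{proof}

We now state the consequences in the forms in which the conjectures were proposed. We denote by $F(p)$ the maximal pro-$p$ extension of $F$.

\begin{Corollary}
Let $F$ be as in Corollary \ref{ICor}.
\begin{itemize}
\item[(1)] The Sylow $p$-subgroups of $\Gal(\bar{F}/F_{\infty})$ are free pro-$p$ groups. The maximal solvable extension of $F$ has $p$-cohomological dimension at most one.
\item[(2)] If $\mu_{p}\subset F$, then $\Gal(F(p)/F_{\infty})$ is a free pro-$p$ group.
\item[(3)] If $\mu_{p^{\infty}}\subset F$, then the maximal abelian extension of $F$ has $p$-cohomological dimension at most one. The closed commutator subgroups of $\Gal(F(p)/F)$ and of the Sylow $p$-subgroups of $\Gal(\bar{F}/F)$ are free pro-$p$ groups.
\end{itemize}
\end{Corollary}
\begin{proof}
A pro-$p$ group is free if and only if its second cohomology with coefficients in $\mathbb{Z}/p$ vanishes (\cite[I, \S 4.2]{Se}), and $\cd_{p}$ does not increase on closed subgroups. Since $F_{\infty}/F$ is solvable, this gives (1).

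In (2) we have $F_{\infty}\subset F(p)$, so $\Gal(F(p)/F_{\infty})$ is the maximal pro-$p$ quotient of $\Gal(\bar{F}/F_{\infty})$. Inflation embeds its second cohomology group in $\HO^{2}(F_{\infty},\mathbb{Z}/p)=0$.

In (3), Kummer theory shows that $F_{\infty}$ is the maximal abelian pro-$p$ extension of $F$. So the first commutator subgroup is the group in (2), and the second is a closed pro-$p$ subgroup of $\Gal(\bar{F}/F_{\infty})$.
\end{proof}
Part (3) applies, for example, to the fraction field of $\mathbb{C}_{p}\langle x,y\rangle$, which contains an algebraically closed subfield as in Bogomolov's original formulation.

In the next statement the radicals are taken from $F$, although the objects to be split are defined only over a finite extension of $F$.

\begin{Corollary}
Let $F$ be as in Corollary \ref{ICor} and let $E/F$ be a finite extension. Consider the fields
\begin{equation*}
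E'=E\bigl(\mu_{p^{n}},\ a_{1}^{1/p^{n}},\dots,a_{m}^{1/p^{n}}\bigr)\qquad(n,m\geq 0,\ a_{i}\in F^{\times}).
\end{equation*}
\begin{itemize}
\item[(1)] Every $p$-primary class in $\operatorname{Br}(E)$ is split by some $E'$.
\item[(2)] Every torsor under a connected linear algebraic group over $E$ has a point over a finite extension of degree prime to $p$ of some $E'$.
\end{itemize}
\end{Corollary}
\begin{proof}
The union of the fields $E'$ is $EF_{\infty}$, and $\cd_{p}(EF_{\infty})\leq 1$. So the Brauer group of $EF_{\infty}$ has no $p$-torsion, which proves (1).

The fixed field of a Sylow $p$-subgroup of the absolute Galois group of $EF_{\infty}$ is perfect of cohomological dimension at most one. The torsor has a point over it by Steinberg's theorem (\cite[III, \S 2.3]{Se}). This point is defined over a finite extension of $EF_{\infty}$ of degree prime to $p$. Both the extension and the point descend to some $E'$.
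\end{proof}

\begin{Remark}\label{next}
Let $F$ be the fraction field of $\mathbb{Z}_{p}[[x_{1},\dots,x_{d}]]$ with $d\geq 2$. Then $\cd_{p}(F)=d+2$ by \cite{GO}, and Theorem \ref{Main} gives $\cd_{p}(F_{\infty})\leq d-1$.

For $d=3$, replacing this bound by $1$ would prove Conjecture \ref{BP} for $\mathbb{C}(s,t)$. Indeed, the order of vanishing along the ideal $(x_{1},x_{2},x_{3})$ is a discrete valuation of $F$ with residue field $\kappa=\mathbb{Q}_{p}(s,t)$. Its principal units become divisible in the completion, so its extensions to $F_{\infty}$ have residue field $\kappa_{\infty}$. The absolute Galois group of $\kappa_{\infty}$ is then isomorphic to a closed subgroup of a decomposition group, and $\cd_{p}(\kappa_{\infty})\leq\cd_{p}(F_{\infty})$. Finally, $\bar{\mathbb{Q}}_{p}(s,t)_{\infty}$ is algebraic over $\kappa_{\infty}$, and $\bar{\mathbb{Q}}_{p}\simeq\mathbb{C}$ as abstract fields.

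We have not been able to treat this case. In the spectral sequence (\ref{MV}) with $r=2$, the terms $E_{2}^{1,1}$ and $E_{2}^{2,0}$ contribute to the second cohomology group, and the argument of Step 3 does not reach them.
\end{Remark}

\end{document}
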